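\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fo}{\mathfrak{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vac}{\Omega_f}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\infspec}{\inf\operatorname{spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the Pauli-Fierz energy expansion]
{An elementary proof of the ground state energy expansion for the
translation invariant Pauli-Fierz model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Barbaroux, Chen, Vougalter and Vugalter computed the self-energy of a spinless
Pauli-Fierz electron through order $\alpha^3$, with remainder $O(\alpha^4)$.
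Their proof depends on a photon number bound that comes from a renormalization
group analysis. We give a self-contained proof based on the variational
principle and the Schwarz inequality. It consists in discarding the photons of
energy below a constant times $\alpha^2$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the lowest energy of a free spinless electron coupled to the
photon field, at fixed ultraviolet cutoff and for small values of the fine
structure constant $\alpha$. Its expansion through order $\alpha^3$, with an
error $O(\alpha^4)$, is the main theorem of Barbaroux, Chen, Vougalter and
Vugalter \cite{BCVV}. We prove that theorem by elementary means.

The obstacle is the absence of a spectral gap. If a state is written as a
multiple of the perturbative trial vector plus a remainder $r$, the creation and
annihilation of photon pairs cause an error of size $\alpha^2\|r\|^2$. Since
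photons can be arbitrarily soft, the free energy of $r$ does not control this
error.

In \cite{BCVV} the state is the true ground state, and $\|r\|$ is estimated by
showing that its expected photon number is $O(\alpha^2)$. That bound is deduced
from the infrared estimates of Chen and Fr\"ohlich \cite{CF} and from a bound on
the renormalized mass, uniform in an infrared cutoff, which is the outcome of
the long renormalization group constructions in \cite{BCFS,Ch}.

Our proof needs none of these results, nor the existence of a ground state. A
gap $\sigma$ absorbs the error $\alpha^2\|r\|^2$ as soon as $\sigma$ is a large
multiple of $\alpha^2$. Removing all photons of energy below $\sigma$ creates
such a gap, and we show directly that it raises the energy by at most
$C\alpha^2\sigma+\alpha\sigma^2$. For $\sigma$ of order $\alpha^2$ this is within
the allowed error. In a final section, which is not needed for the energy, we
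also recover the expansion of the ground state and the photon number bound.

The trial vector, and the expansion of the quadratic form around it, are taken
from \cite{BCVV}. Lower orders were obtained earlier in \cite{HVV} and, with
spin, in \cite{CH}; the method of \cite{BCVV} was extended to spin in \cite{BV}.
For the Nelson model, Hainzl, Hirokawa and Spohn \cite{HHS} reached order
$\alpha^3$ with error $O(\alpha^{7/2})$. Opening a gap by an infrared cutoff is
an old device \cite{Fr}. Comparisons of energies at different cutoffs and
Lipschitz bounds in the total momentum, both of which occur in
Proposition~\ref{prop:soft}, are familiar from Pizzo's multiscale method
\cite{Pi,CFP}. The point here is that a single cutoff, placed at the scale
$\alpha^2$, already gives the full error bound.

\section{Definition of the model}

Our conventions are those of \cite{BCVV}. Let $\Fo$ be the symmetric Fock space
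over $L^2(\R^3)\otimes\C^2$, with vacuum $\vac$ and with creation and
annihilation operators $a^*_\lambda(k)$, $a_\lambda(k)$, $\lambda=\pm$. The field
energy $H_f$, the field momentum $P_f$ and the photon number $N_f$ are the second
quantizations of $|k|$, $k$ and $1$. The vector potential is $A=A^-+A^+$, where
$A^+=(A^-)^*$ and
\[
 A^-=\sum_\lambda\int G_\lambda(k)\,a_\lambda(k)\,dk,\qquad
 G_\lambda(k)=\frac{\kappa(|k|)}{2\pi|k|^{1/2}}\,\varepsilon_\lambda(k).
\]
Here $\varepsilon_+(k),\varepsilon_-(k),k/|k|$ is an orthonormal basis of $\R^3$.
The cutoff $\kappa$ is a monotone $C^1$ function, equal to $1$ on $[0,1]$ and to
$0$ on $[2,\infty)$. Because $k\cdot G_\lambda(k)=0$, we have
$P_f\cdot A^\pm=A^\pm\cdot P_f$.

The normal ordered Hamiltonian at total momentum $P\in\R^3$ is
\[
 H(P)=H_f+(P-v)^2-\alpha\gamma,\qquad v=P_f+\sqrt\alpha\,A,\qquad
 \gamma=\sum_\lambda\int|G_\lambda(k)|^2\,dk .
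\]
We write $H=H(0)$ and $E=\infspec H$. Thus $H=T+\sqrt\alpha\,W_1+\alpha W_2$ with
\[
 T=H_f+P_f^2,\qquad W_1=2P_f\cdot A,\qquad
 W_2=A^+\!\cdot A^++2A^+\!\cdot A^-+A^-\!\cdot A^- .
\]
Throughout, $\alpha>0$ is sufficiently small, and $C$ denotes constants that
depend only on $\kappa$. Let $\D$ be the space of vectors with finitely many
photons and compactly supported wave functions. By the Kato-Rellich theorem,
$H(P)$ is self-adjoint on $D(T)$, and $\D$ is a core.

Put $\la\phi,\psi\ra_*=\la\phi,T\psi\ra$ and $\|\psi\|_*=\|T^{1/2}\psi\|$. Norms
and scalar products of triples, such as $A^-\psi$, include the sum over the three
components. The Schwarz inequality and the commutation relations give the usual
bounds
\begin{equation}\label{basic}
 \|P_f\psi\|\le\|\psi\|_*,\qquad \|A^-\psi\|\le C\|\psi\|_*,\qquad
 \|A^+\psi\|\le C(\|\psi\|_*+\|\psi\|).
\end{equation}

\section{Statement of the main results}

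Define the $j$-photon vectors $\Phi_j$ by
\[
 \Phi_2=-T^{-1}A^+\!\cdot A^+\vac,\qquad
 \Phi_3=-T^{-1}P_f\cdot A^+\Phi_2,\qquad
 \Phi_1=-T^{-1}P_f\cdot A^-\Phi_2 .
\]

\begin{theorem}[Ground state energy]\label{thm:energy}
We have $E=e(\alpha)+O(\alpha^4)$, where
\[
 e(\alpha)=-\alpha^2\|\Phi_2\|_*^2+\alpha^3e_3,\qquad
 e_3=2\|A^-\Phi_2\|^2-4\|\Phi_3\|_*^2-4\|\Phi_1\|_*^2 .
\]
\end{theorem}

The last term of $e_3$ is in fact zero. The symmetry responsible for this is the
one exploited by Hasler and Herbst in \cite{HH}.

\begin{lemma}\label{lem:phi}
The vectors $\Phi_j$ belong to $\D$, and $\Phi_2\ne0$. Moreover, $\Phi_1=0$ and
$A^-\!\cdot A^-\Phi_3=0$.
\end{lemma}

\begin{proof}
On two-photon states $T\ge|k_1|^{1/2}|k_2|^{1/2}$. Hence the wave function of
$\Phi_2$, a nonzero multiple of
$T^{-1}G_{\lambda_1}(k_1)\cdot G_{\lambda_2}(k_2)$, is bounded by
$C|k_1|^{-1}|k_2|^{-1}$ and has compact support. So $0\neq\Phi_2\in\D$. Since
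$|P_f|\le H_f\le T$, also $\Phi_1,\Phi_3\in\D$.

Identify a one-photon vector $f_\lambda(k)$ with the transverse field
$f(k)=\sum_\lambda f_\lambda(k)\varepsilon_\lambda(k)$, and let $O\in SO(3)$ act
by $f\mapsto Of(O^{-1}\,\cdot\,)$. On $\Fo$ this action fixes $\vac$, commutes
with $T$, and transforms $P_f$ and $A^\pm$ as vectors. Therefore $\Phi_1$ and
$A^-\!\cdot A^-\Phi_3$ are invariant fields. An invariant field is parallel to
$k$, because its value at $k$ is fixed by the rotations about $k$ (use a radial
mollifier to obtain pointwise values). If it is also transverse, it vanishes.
\end{proof}

The trial vector of \cite{BCVV} thus reduces to
\[
 \Phi=\vac+\alpha\Phi_2+2\alpha^{3/2}\Phi_3 .
\]
For small $\alpha$, the operator $H$ is known to have a ground state \cite{BCFS}.
It is described by the following result.

\begin{theorem}[Ground state]\label{thm:state}
A ground state $\Psi$ of $H$ can be normalized by $\la\vac,\Psi\ra=1$. Write
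\[
 \Psi=\Phi+\widetilde R
 =\vac+\eta_2\,\alpha\Phi_2+2\eta_3\,\alpha^{3/2}\Phi_3+R,\qquad
 \la\Phi_2,R\ra_*=\la\Phi_3,R\ra_*=0,
\]
with the convention that the coefficient of a vanishing vector equals $1$. Then
\begin{gather*}
 \|R\|,\ \|\widetilde R\|\le C\alpha,\qquad
 \|R\|_*,\ \|\widetilde R\|_*\le C\alpha^2,\qquad
 \la\Psi,N_f\Psi\ra\le C\alpha^2,\\
 \eta_2=1-\alpha\,e_3\|\Phi_2\|_*^{-2}+O(\alpha^2),\qquad \eta_3=1+O(\alpha).
\end{gather*}
\end{theorem}

\begin{remark}
These are Theorems 3.1 and 3.2 and Proposition 3.1 of \cite{BCVV}, with two
corrections to the arXiv text. The positive lower bound on $\|\Phi_1\|_*$ stated
there does not hold, so no coefficient $\eta_1$ is needed. The bound
$|\eta_2-1|\le C\alpha^2$ stated there holds if and only if $e_3=0$. Neither point
affects the formula for the energy.
\end{remark}

The only infrared input for Theorem~\ref{thm:energy} is the next estimate. Given
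$0<\sigma\le1$, call a photon \emph{soft} if $|k|<\sigma$ and \emph{hard}
otherwise. Accordingly $\Fo=\Fo_h\otimes\Fo_s$, and we regard $\Fo_h$ as the
subspace of states without soft photons. Let
\[
 E_\sigma=\inf\{\la\psi,H\psi\ra:\ \psi\in\D\cap\Fo_h,\ \|\psi\|=1\}.
\]

\begin{proposition}\label{prop:soft}
If $\alpha\le1/8$ and $\alpha\gamma\le1/16$, then
$E\ge E_\sigma-8\gamma\alpha^2\sigma-\alpha\sigma^2$.
\end{proposition}

\begin{proof}
Split $H_f=H_h+H_s$, $P_f=P_h+P_s$, $A=A_h+A_s$ and $\gamma=\gamma_h+\gamma_s$
into hard and soft parts. All inequalities below are between quadratic forms on
$\D$. Integration over $|k|<\sigma$ gives $\gamma_s\le\sigma^2$ and, by the
Schwarz inequality,
\begin{equation}\label{As}
 \|A_s^-\psi\|^2\le\|H_s^{1/2}\psi\|^2\sum_\lambda\int_{|k|<\sigma}
 \frac{|G_\lambda(k)|^2}{|k|}\,dk\le\sigma\|H_s^{1/2}\psi\|^2 .
\end{equation}

We first control the recoil from the soft photons. For $p\in\R^3$ consider
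\[
 L(p)=H_h+(p+P_h+\sqrt\alpha A_h)^2\quad\text{on }\Fo_h,
\]
and let $\mu\geq0$ be the infimum of $L(0)$. On $\Fo_h$ the form of $H$ is that of
$L(0)-\alpha\gamma_h$, so $\mu=E_\sigma+\alpha\gamma_h$. Testing with the vacuum
gives $\mu\le\alpha\gamma\le1/16$. For a unit vector $\chi$, the number
$\la\chi,L(p)\chi\ra^{1/2}$ is the norm of
$\big(H_h^{1/2}\chi,\,(p+P_h+\sqrt\alpha A_h)\chi\big)$. By the triangle
inequality it is at least $\sqrt\mu-|p|$. Hence
\[
 L(p)\ge(\sqrt\mu-|p|)_+^2\ge\mu-2\sqrt\mu\,|p|\ge\mu-\tfrac12|p| .
\]
Apply this for each fixed configuration of soft photons, with $p$ their total
momentum. Since $|P_s|\le H_s$, we obtain on $\Fo$
\begin{equation}\label{recoil}
 H_h+w^2+\tfrac12H_s\ge\mu,\qquad w:=P_f+\sqrt\alpha A_h .
\end{equation}

Next we remove the soft field from $v=w+\sqrt\alpha A_s$. Transversality gives
$w\cdot A_s^+=A_s^+\cdot w$. Dropping the term $\alpha\|A_s\psi\|^2$ and using
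\eqref{As}, we find
\[
 \|v\psi\|^2\ge\|w\psi\|^2+4\sqrt\alpha\,\Re\la w\psi,A_s^-\psi\ra
 \ge(1-8\alpha\sigma)\|w\psi\|^2-\tfrac12\|H_s^{1/2}\psi\|^2 .
\]
Together with \eqref{recoil}, this yields
\[
 H+\alpha\gamma=H_h+H_s+v^2
 \ge(1-8\alpha\sigma)\big(H_h+w^2+\tfrac12H_s\big)\ge(1-8\alpha\sigma)\mu .
\]
Thus $E\ge E_\sigma-\alpha\gamma_s-8\alpha\sigma\mu$, and the claim follows from
$\gamma_s\le\sigma^2$ and $\mu\le\alpha\gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm:energy}}

\subsection{The upper bound}
By the definitions and Lemma~\ref{lem:phi},
\[
 W_1\vac=0,\qquad W_2\vac=-T\Phi_2,\qquad W_1\Phi_2=-2T\Phi_3 .
\]
The terms of order below $\alpha^2$ in $H\Phi$ therefore cancel, and
\begin{equation}\label{HPhi}
 H\Phi=\alpha^2\big(W_2\Phi_2+2W_1\Phi_3\big)+2\alpha^{5/2}W_2\Phi_3 .
\end{equation}
Taking the scalar product with $\Phi$ and matching photon numbers, we get
\begin{equation}\label{trial}
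\begin{split}
 \la\Phi,H\Phi\ra
 &=\alpha^2\la W_2\vac,\Phi_2\ra
 +\alpha^3\big(2\|A^-\Phi_2\|^2+2\la W_1\Phi_2,\Phi_3\ra\big)
 +8\alpha^4\|A^-\Phi_3\|^2\\
 &=e(\alpha)+8\alpha^4\|A^-\Phi_3\|^2 .
\end{split}
\end{equation}
Since $\|\Phi\|^2=1+O(\alpha^2)$ and $e(\alpha)=O(\alpha^2)$, it follows that
\begin{equation}\label{upper}
 E\le e(\alpha)+C\alpha^4 .
\end{equation}

\subsection{The lower bound}
Decompose an arbitrary unit vector $\psi\in D(T)$ as
\[
 \psi=z\Phi+r,\qquad z=\la\vac,\psi\ra,
\]
so that $|z|\le1$ and $r\perp\vac$. Let $Q$ be the spectral projection of $H_f$
for the open interval $(0,\sigma)$. Section~\ref{sec:form} provides a constant
$b>0$, depending only on $\kappa$, such that for $\sigma=4b\alpha^2$
\begin{equation}\label{form}
 \la\psi,H\psi\ra\ge|z|^2e(\alpha)+\tfrac14\|r\|_*^2
 -C\alpha^2\|Q\psi\|^2-C\alpha^4 .
\end{equation}
If $\psi\in\Fo_h$, then $Q\psi=0$. As $e(\alpha)<0$ and $|z|\le1$, we conclude
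that $E_\sigma\ge e(\alpha)-C\alpha^4$. Proposition~\ref{prop:soft} now gives
\[
 E\ge e(\alpha)-C\alpha^4-8\gamma\alpha^2\sigma-\alpha\sigma^2
 \ge e(\alpha)-C\alpha^4 .
\]
With \eqref{upper}, this is the assertion of Theorem~\ref{thm:energy}. \qed

\section{Proof of Inequality \eqref{form}}\label{sec:form}

We start from
\[
 \la\psi,H\psi\ra=|z|^2\la\Phi,H\Phi\ra+2\Re\la r,zH\Phi\ra+\la r,Hr\ra .
\]
By \eqref{trial}, the first term is at least $|z|^2e(\alpha)$.

\subsection{The cross term}
For $j=2,3$ we have $\la r,A^-\!\cdot A^-\Phi_j\ra=0$. For $j=2$ this is because
$r\perp\vac$, and for $j=3$ it follows from Lemma~\ref{lem:phi}. Thus
\[
 \la r,W_1\Phi_j\ra=2\la P_fr,A\Phi_j\ra,\qquad
 \la r,W_2\Phi_j\ra=\la A^-r,(A^++2A^-)\Phi_j\ra,
\]
and \eqref{basic} gives
\begin{equation}\label{cross}
 |\la r,W_i\Phi_j\ra|\le C\|r\|_*\qquad(i=1,2,\ \ j=2,3).
\end{equation}
Hence, by \eqref{HPhi},
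$2|\la r,H\Phi\ra|\le C\alpha^2\|r\|_*\le\frac18\|r\|_*^2+C\alpha^4$.

\subsection{The term quadratic in $r$}
We drop $2\alpha\|A^-r\|^2\ge0$ and use \eqref{basic} to obtain
\begin{align*}
 \la r,Hr\ra&\ge\|r\|_*^2-4\sqrt\alpha\,\|P_fr\|\,\|A^-r\|
 -2\alpha\|A^+r\|\,\|A^-r\|\\
 &\ge\tfrac34\|r\|_*^2-C\alpha\|r\|\,\|r\|_*
 \ \ge\ \tfrac58\|r\|_*^2-b\alpha^2\|r\|^2 .
\end{align*}
The last step fixes the constant $b>0$.

\subsection{The choice of $\sigma$}
So far we have shown that
\begin{equation}\label{almost}
 \la\psi,H\psi\ra\ge|z|^2e(\alpha)+\tfrac12\|r\|_*^2-b\alpha^2\|r\|^2-C\alpha^4 .
\end{equation}
Since $r$ is orthogonal to $\ker H_f=\C\vac$, we have
$\|(1-Q)r\|^2\le\sigma^{-1}\|r\|_*^2$. Also $Qr=Q\psi-zQ(\Phi-\vac)$ and
$\|\Phi-\vac\|\le C\alpha$. Therefore
\[
 \|r\|^2\le\sigma^{-1}\|r\|_*^2+2\|Q\psi\|^2+C\alpha^2 .
\]
Inserting this in \eqref{almost}, with $\sigma=4b\alpha^2$, gives \eqref{form}.
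\qed

\section{Proof of Theorem \ref{thm:state}}

In this section we use the diamagnetic inequality for the spinless model,
\begin{equation}\label{dia}
 H(P)\ge E\qquad\text{for all }P\in\R^3;
\end{equation}
see \cite[Corollary 3.8]{Hi}. It is also the fact by which \cite{BCVV} reduces
the problem to $P=0$. We keep $\sigma=4b\alpha^2$ and let $\psi$ be a ground state
of norm one.

\subsection{Soft photons in the ground state}
Let $N_s$ be the number of soft photons. We claim that
\begin{equation}\label{Ns}
 \|Q\psi\|^2\le\la\psi,N_s\psi\ra\le C\alpha\sigma .
\end{equation}
The first inequality is immediate. For the second we adapt an argument of Hasler
and Siebert \cite[Section 3.2]{HS}; a similar use of \eqref{dia} is made in
\cite{Fu}.

Let $u\in\R^3$ be a unit vector, $\phi\in D(T)$ and $t\in\R$. By \eqref{dia},
\begin{align*}
 0&\le\la\psi+t\phi,(H(tu)-E)(\psi+t\phi)\ra\\
 &=-2t\la\psi,u\cdot v\psi\ra
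 +t^2\big(1+\la\phi,(H-E)\phi\ra-4\Re\la\phi,u\cdot v\psi\ra\big)+O(t^3).
\end{align*}
The coefficient of $t$ must vanish, and that of $t^2$ must then be nonnegative.
Optimizing over complex multiples of $\phi$ gives
\begin{equation}\label{vel}
 |\la\phi,u\cdot v\psi\ra|\le\tfrac12\la\phi,(H-E)\phi\ra^{1/2}.
\end{equation}

Now take $\phi=a_\lambda(k)\psi$. This is a vector in $\Fo$ for almost every $k$,
because $\psi\in D(H_f)$. Commuting $a_\lambda(k)$ through $H\psi=E\psi$ gives the
pull-through formula
\begin{equation}\label{pull}
 (H(-k)-E+|k|)\phi=-2\sqrt\alpha\,G_\lambda(k)\cdot v\psi .
\end{equation}
It holds at first when tested against the core $\D$, and self-adjointness then
shows that $\phi\in D(T)$. Since $H(-k)=\frac12H+\frac12H(-2k)-k^2$, inequality
\eqref{dia} implies
\[
 H(-k)-E+|k|\ge\tfrac12(H-E+|k|)\qquad\text{for }|k|\le\tfrac12 .
\]
For such $k$, put $X=\la\phi,(H-E+|k|)\phi\ra$. Pairing \eqref{pull} with $\phi$
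and using \eqref{vel}, we get $\frac12X\le\sqrt\alpha\,|G_\lambda(k)|X^{1/2}$.
Hence
\[
 \|a_\lambda(k)\psi\|^2\le X/|k|\le C\alpha|k|^{-2},
\]
and integration over $|k|<\sigma$ proves \eqref{Ns}.

\subsection{The remainders and the coefficients}
From \eqref{form}, \eqref{upper} and \eqref{Ns} we obtain
\[
 (1-|z|^2)\,|e(\alpha)|+\tfrac14\|r\|_*^2\le C\alpha^4 .
\]
Thus $1-|z|^2\le C\alpha^2$. We may therefore set $\Psi=\psi/z$, and then
$\widetilde R=r/z$. This gives $\|\widetilde R\|_*\le C\alpha^2$ and
$\|\Psi-\vac\|\le C\alpha$, hence also $\|\widetilde R\|\le C\alpha$. The number
$N_h$ of hard photons satisfies $N_h\le H_f/\sigma$, so
\[
 \|N_h^{1/2}\Psi\|\le\|N_f^{1/2}\Phi\|+\sigma^{-1/2}\|\widetilde R\|_*\le C\alpha .
\]
Together with \eqref{Ns}, this is the bound on $\la\Psi,N_f\Psi\ra$.

The formula for $\eta_2$ follows from Theorem~\ref{thm:energy} and the identity
\[
 E=\la H\vac,\Psi\ra=-\alpha\la\Phi_2,\Psi\ra_*=-\alpha^2\eta_2\|\Phi_2\|_*^2 .
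\]
For $\eta_3$, write the eigenvalue equation as
\[
 T\widetilde R=E\Psi-H\Phi-\sqrt\alpha\,W_1\widetilde R-\alpha W_2\widetilde R
\]
and pair it with $\Phi_3$. The first term on the right contributes
$E\la\Phi_3,\Psi-\vac\ra=O(\alpha^3)$. The second contributes $O(\alpha^{5/2})$ by
\eqref{HPhi}, and the last two contribute $O(\alpha^{5/2})$ by \eqref{cross}.
Consequently,
\[
 2\alpha^{3/2}(\eta_3-1)\|\Phi_3\|_*^2=\la\Phi_3,\widetilde R\ra_*
 =O(\alpha^{5/2}),
\]
so $\eta_3=1+O(\alpha)$. Finally,
$\widetilde R-R=(\eta_2-1)\alpha\Phi_2+2(\eta_3-1)\alpha^{3/2}\Phi_3$ is
$O(\alpha^2)$ in both norms, which gives the bounds on $R$. \qed

\end{document}
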